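\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sm}{sm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}

\title{Standard monomials of lattice points in a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a convex body $P\subset\mathbb R^n$, Gundlach showed that the exponents of the standard monomials of $dP\cap\mathbb Z^n$, divided by $d$, converge to a convex body $S_P$. He asked whether $S_P$ is a polytope whenever $P$ is a polygon, a simplex, or a polytope. We prove that the answer is yes for polygons, no for lattice polytopes of every dimension $n\geq3$, and no for lattice simplices of every dimension $n\geq4$. We also compute $S_P$ for a lattice tetrahedron for which it has irrational vertices. It follows that the movable cone of the blowup of the weighted projective space $\mathbb P(165,273,520,1232)$ at a general point has a boundary ray of irrational slope $(9-\sqrt2)/30030$. For a weighted projective plane, this slope is the Seshadri constant, whose rationality remains open.
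\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\N=\{0,1,2,\dots\}$ and $|e|=e_1+\dots+e_n$. A \emph{convex body} is a compact convex set with nonempty interior, and $dP$ is the dilate of $P$ by the factor $d$. Polynomials and varieties are taken over $\C$.

We fix any monomial order on $\C[X_1,\dots,X_n]$ that refines the order by total degree. For a finite set $A\subset\Z^n$, let $E_A\subset\N^n$ consist of those $e$ for which $X^e$ is \emph{standard}, that is, not the leading monomial of a polynomial vanishing on $A$. Gundlach \cite[Section~2]{Gun} attaches to each convex body $P\subset\R^n$ a convex body $S_P\subset\R_{\geq0}^n$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item We have $E_{dP\cap\Z^n}\subseteq dS_P$ for all $d>0$. For each $0<\varepsilon<1$, we have $(1-\varepsilon)dS_P\cap\N^n\subseteq E_{dP\cap\Z^n}$ for all large $d$.
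\item $\vol(S_P)=\vol(P)$, and $S_P$ is a \emph{lower set}: it is stable under decreasing coordinates within $\R_{\geq0}^n$.
\item The map $P\mapsto S_P$ preserves inclusions, is invariant under translations, and commutes with dilations. Moreover, $S_P+S_Q\subseteq S_{P+Q}$.
\item Let $v_P$ be the largest $v$ such that $S_P$ contains every $e\in\R_{\geq0}^n$ with $|e|\leq v$. The least degree of a nonzero polynomial vanishing on $dP\cap\Z^n$ is $(v_P+o(1))d$, and is at most $v_Pd+1$.
\end{enumerate}
By c), both $S_P$ and $v_P$ vary continuously with $P$ in the Hausdorff metric. We will need d) uniformly in $P$.

\begin{lemma}\label{uniform}
Let $\mathcal K$ be a compact family of convex bodies and let $\varepsilon>0$. For all large $d$ and all $P\in\mathcal K$, every nonzero polynomial vanishing on $dP\cap\Z^n$ has degree at least $(v_P-\varepsilon)d$.
\end{lemma}
\begin{proof}
For $P\in\mathcal K$, choose a convex body $P'$ in the interior of $P$ with $v_{P'}>v_P-\varepsilon/3$. Each convex body $Q$ close to $P$ contains $P'$ and has $v_Q<v_P+\varepsilon/3$. Cover $\mathcal K$ by finitely many such neighborhoods and apply d) to the bodies $P'$.
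\end{proof}

For a nonzero Laurent polynomial $f$, let $\sm(f)$ be the exponent of the smallest monomial in the power series $f(\exp\xi_1,\dots,\exp\xi_n)$. It is additive in products, and $|\sm(f)|$ is the order of vanishing of $f$ at $(1,\dots,1)$. The set $E_A$ consists of the values $\sm(f)$ for $f$ with exponents in $A$ \cite[Sections 1 and~4]{Gun}.

Let $u_P$ be the supremum of the numbers $t$ such that, for some integer $d\geq1$, two relatively prime Laurent polynomials with exponents in $dP$ vanish to order at least $td$ at $(1,\dots,1)$. Suppose that $P$ is a rational polytope. Blow up its toric variety at $(1,\dots,1)$, and denote the exceptional divisor by $F$ and the pullback of the $\Q$-divisor of $P$ by $H$. Then $H$ and $H-u_PF$ span the closed cone of movable divisors. The number $u_P$ is the second successive minimum of Ambro and Ito \cite{AI}. In the plane, it equals $v_P$ and is the Seshadri constant at a general point.

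\medskip

When $P$ is a triangle, $S_P$ has at most four vertices \cite[Section~6]{Gun}. Gundlach asks there whether $S_P$ is a polytope for every polygon, for every simplex, and for every polytope. His motivation is the question whether the Seshadri constant of a weighted projective plane can be irrational. Our results are as follows.

In Section~\ref{polygon_section}, we check that $S_P$ is a polygon for every polygon $P$. For rational $P$, this is a case of a theorem of K\"uronya, Lozovanu and Maclean \cite{KLM}, and the general case needs only a uniform bound on the number of vertices.

In Section~\ref{quad_section}, we find a toric surface of Picard number two whose blowup has an automorphism acting on divisor classes with eigenvalue $3+2\sqrt2$. This is the tool for the two main results.

In Section~\ref{simplex_section}, we prove the first of these: \emph{for every $n\geq4$, there is a lattice simplex $P\subset\R^n$ for which $S_P$ is not a polytope}. In $\R^3$, there is such a lattice polytope with five vertices.

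In Section~\ref{tetra_section}, we prove the second: \emph{for the tetrahedron $P$ of $\PP(165,273,520,1232)$, the body $S_P$ has irrational vertices and $u_P$ is irrational}. We do not settle the question for weighted projective planes. Irrational Seshadri constants on other surfaces were recently found by Laface and Ugaglia \cite{LU}. Triangles whose Seshadri constant is computed by no curve were found by Gonz\'alez-Anaya, Gonz\'alez and Karu \cite{GGK}; there, the constant is rational.

The idea of using a surface with a complicated cone to build examples in higher dimension goes back to Cutkosky \cite{Cut}, and was applied to Okounkov bodies in \cite{LM,KLM}. Blown-up toric surfaces with non-polyhedral cones were first constructed by Castravet, Laface, Tevelev and Ugaglia \cite{CLTU}, from elliptic curves. Our surface has only four boundary curves, and this is what lets us reach simplices of such small dimension.

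\section{Lattice points in polygons}\label{polygon_section}

Let $P$ be a rational polygon, let $Y$ be the blowup of its toric surface, and let $H$ and $F$ be as above. No nonzero polynomial of degree at most $r$ vanishes on $A$ exactly when the Laurent polynomials with exponents in $A$ generate the $r$-jets at $(1,1)$. Demailly's description of Seshadri constants by jets (see \cite[(2.3) and (2.8)]{Ito26}) therefore gives
\begin{equation}\label{seshadri}
v_P=\max\{m\mid H-mF\textnormal{ is nef}\}.
\end{equation}

\begin{theorem}\label{polygon}
If $P$ is a convex polygon with $k$ sides, then $S_P$ is a polygon with at most $2k$ sides.
\end{theorem}
\begin{proof}
The conclusion passes to Hausdorff limits, so we may assume that $P$ is rational. Say $X_1<X_2$. If $e=\sm(f)$, then $(|e|,e_2)$ is the value of $f$ for the flag formed by $F$ and a point $o\in F$. In these coordinates, $S_P$ is the Okounkov body of $H$.

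For $t\geq0$ with $H-tF$ big, let $H-tF=M_t+N_t$ be the Zariski decomposition on the normal surface $Y$ \cite{Sak}. It pulls back to the Zariski decomposition on the minimal resolution. By \cite[Theorem~6.4]{LM}, the slice $|e|=t$ of $S_P$ is given by
\[
\ord_o(N_t|_F)\leq e_2\leq\ord_o(N_t|_F)+M_t\cdot F.
\]
By \cite[Section~2]{KLM}, the divisor $N_t$ increases with $t$, and it is an affine function of $t$ while its support is constant. This support is negative definite and $Y$ has Picard number $k-1$, so it has at most $k-2$ components. The range of $t$ thus splits into at most $k-1$ intervals on which both bounds for $e_2$ are affine.
\end{proof}

\section{Lattice points in quadrilaterals}\label{quad_section}

For $a,b>0$, let $Q(a,b)$ be the set of $(i,j)\in\R^2$ with
\[
2i-j+a\geq0,\qquad 2i+5j\geq0,\qquad -2i-j\geq0,\qquad -2i-7j+b\geq0.
\]
For $1/3<a/b<3$, it is the quadrilateral with vertices
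\[
(0,0),\qquad\bigl(-\tfrac{5a}{12},\tfrac a6\bigr),\qquad\bigl(\tfrac{b-7a}{16},\tfrac{a+b}8\bigr),\qquad\bigl(-\tfrac b{12},\tfrac b6\bigr).
\]
Otherwise, it is a triangle. If all four right-hand sides are replaced by $s$, we get
\begin{equation}\label{shift}
Q(a-3s,b-3s)+\bigl(-\tfrac{3s}4,\tfrac s2\bigr).
\end{equation}
Put
\[
\vartheta=\frac{4-\sqrt2}{4+\sqrt2}=0.477\dots.
\]

\begin{theorem}\label{quad}\
\begin{enumerate}[label=\alph*)]
\item If $\vartheta\leq a/b\leq1/\vartheta$, then $v_{Q(a,b)}\geq(a+b)/8$.
\item The function $a\mapsto v_{Q(a,1)}$ is not piecewise linear, with finitely many pieces, on any neighborhood of $\vartheta$.
\end{enumerate}
\end{theorem}

Consider the toric surface with torus coordinates $x,y$ and rays
\[
n_1=(2,-1),\qquad n_2=(2,5),\qquad n_3=(-2,-1),\qquad n_4=(-2,-7).
\]
Let $Y$ be its blowup at $(1,1)$, with exceptional curve $F$ and boundary curves $D_1,\dots,D_4$. Let $C$ and $G$ be the strict transforms of the curves $x=1$ and $y=1$. Then
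\begin{align*}
\dv(x)&=2D_1+2D_2-2D_3-2D_4, & \dv(x-1)&=C+F-2D_3-2D_4,\\
\dv(y)&=-D_1+5D_2-D_3-7D_4, & \dv(y-1)&=G+F-D_1-D_3-7D_4.
\end{align*}
The classes $D_1,D_4,F$ form a basis of $N^1(Y)_\R$. We abbreviate $aD_1+bD_4-mF$ to $(a,b,m)$. The relations above give
\begin{equation}\label{classes}
C=(3,3,1),\qquad D_2=\bigl(\tfrac12,\tfrac32,0\bigr),\qquad G=\bigl(\tfrac52,\tfrac{15}2,1\bigr).
\end{equation}
The polygon of $(a,b,0)$ is $Q(a,b)$, and this class is nef exactly when $b\leq3a$ and $a\leq3b$.

\begin{lemma}\label{involutions}
The surface $Y$ has automorphisms $\sigma$ and $\tau$ acting on classes by
\begin{align*}
\sigma(a,b,m)&=(b,a,m),\\
\tau(a,b,m)&=(5a-12m,\ 12a+b-36m,\ 2a-5m).
\end{align*}
\end{lemma}
\begin{proof}
The involution $\sigma(x,y)=(1/x,y/x^3)$ fixes $(1,1)$ and exchanges $n_1$ with $n_4$ and $n_2$ with $n_3$, so it has the stated action.

For $\tau$, we use the birational coordinates
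\[
t=\frac{x(y-1)}{x-1},\quad \mu=\frac{x(y-1)^2}{(x-1)^2},
\qquad\textnormal{with inverse}\qquad
x=\frac{t^2}{\mu},\quad y=\frac{t^2+t-\mu}{t}.
\]
We identify prime divisors with their valuations. A divisorial valuation is $D_k$ as soon as $(x,y)$ has orders $n_k$ and some monomial of order zero has nonconstant residue.

Let
\[
W=\{(t,\mu)\in\PP^1\times\C^\times\mid t^2+t\neq\mu\}.
\]
The formulas identify the open set $\{x,y\neq0,1\}$ of the torus with the complement in $W$ of the three curves $t=0$, $t=\infty$, and $t^2=\mu$. Along $t=0$, the orders of $(x,y)$ are $n_1$ and $xy^2$ has residue $\mu$. Along $t=\infty$, the orders are $n_3$ and $y^2/x$ has residue $\mu$. Along $t^2=\mu$, both $x-1$ and $y-1$ have order one and $(y-1)/(x-1)$ has residue $t$. These three curves are therefore $D_1$, $D_3$, and $F$. Hence the prime divisors of $Y$ are those of $W$ together with $C$, $G$, $D_2$, and $D_4$.

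Now put
\[
A=(1+\mu)t-\mu,\qquad B=(1+2\mu)t-\mu(1+\mu),\qquad t'=\frac{\mu A}{B},
\]
and define $\tau(t,\mu)=(t',\mu)$. The matrix of the M\"obius transformation $t\mapsto t'$ has trace $0$ and determinant $-\mu^4$, and
\[
t'^2+t'-\mu=\frac{\mu^4(t^2+t-\mu)}{B^2}.
\]
Thus $\tau$ is an involution of $W$. It transforms $x$ and $y$ into
\[
x'=\frac{\mu A^2}{B^2},\qquad y'=\frac{\mu^3ty}{AB}.
\]
It remains to follow the other four divisors. Along a given divisor, write $f\sim g$ if $f/g$ has residue $1$.

Along $G$, the orders of $(t,\mu)$ are $(1,2)$. So $A\sim B\sim t$, which gives $x'\sim\mu$ and $y'\sim\mu^3/t$. The orders of $(x',y')$ are $(2,5)=n_2$, and $y'^2/x'^5\sim1/x$ has nonconstant residue. Hence $\tau$ exchanges $G$ and $D_2$.

Along $C$ and $D_4$, the orders of $(t,\mu)$ are $(-1,-2)$ and $(-7,-12)$, respectively. In both cases $A\sim\mu t$ and $B\sim-\mu^2$, which gives $x'\sim x$ and $y'\sim-y$. Hence $\tau$ preserves $C$ and $D_4$.

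So $\tau$ permutes the prime divisors of the normal projective surface $Y$, and it is an automorphism by Zariski's main theorem. The classes $C,D_4,D_2$ form a basis. By (\ref{classes}), the linear map in the statement sends them to $C,D_4,G$, as $\tau$ does.
\end{proof}

We now iterate the two involutions. Irrational nef classes are obtained in a similar way, from de Jonqui\`eres transformations, in \cite{LU}, following Dionne and Roth.

\begin{proof}[Proof of Theorem~\ref{quad}]
The automorphism $\varphi=\tau\sigma$ has the eigenvectors
\[
\theta=(4-\sqrt2,\ 4+\sqrt2,\ 1),\qquad\theta'=(4+\sqrt2,\ 4-\sqrt2,\ 1),\qquad C=(3,3,1),
\]
with eigenvalues $3+2\sqrt2$, $3-2\sqrt2$, and $1$. Let $\Phi$ be the set of nef classes of the form $(a,b,0)$. It is the face of the nef cone orthogonal to $F$, and it has dimension two. If a nonzero class in $\Phi$ is written as $\alpha\theta+\alpha'\theta'+\beta C$, then
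\[
\alpha+\alpha'=\frac{a+b}2,\qquad\alpha-\alpha'=\frac{b-a}{2\sqrt2},
\]
so $\alpha,\alpha'>0$. The faces $\varphi^k(\Phi)$ therefore converge to the ray of $\theta$ as $k\to\infty$, and to the ray of $\theta'$ as $k\to-\infty$. In particular, $\theta$ and $\theta'$ are nef.

By (\ref{seshadri}) and continuity, a class $(a,b,m)$ with $a,b>0$ and $1/3<a/b<3$ is nef exactly when $0\leq m\leq v_{Q(a,b)}$. In the situation of a), the class $(a,b,(a+b)/8)$ is a nonnegative combination of $\theta$ and $\theta'$, which proves a). If b) were false, the nef cone would be polyhedral near $\theta$. But every conical neighborhood of $\theta$ contains infinitely many of the two-dimensional faces $\varphi^k(\Phi)$.
\end{proof}

As $\varphi$ preserves intersection numbers, the eigenvalues also show that
\begin{equation}\label{isotropic}
\theta\cdot\theta=\theta\cdot C=0.
\end{equation}

\section{Lattice points in simplices}\label{simplex_section}

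\begin{theorem}\label{main}
For every $n\geq4$, there is a lattice simplex $P\subset\R^n$ such that $S_P$ is not a polytope. There is also a lattice polytope $P\subset\R^3$ with five vertices such that $S_P$ is not a polytope.
\end{theorem}

We will recover the function in Theorem~\ref{quad}\,b) from the boundary of $S_P$. The lower bounds for $S_P$ here and in the next section refine Ito's method \cite{Ito14} of bounding a Seshadri constant through a projection and its fibers.

For $q=(i,j)\in\R^2$, let
\[
\ell(q)=\min\Bigl(2i-j+6,\ \ 2i+5j,\ \ -2i-j,\ \ \frac{18-2i-7j}{16}\Bigr).
\]
For $0\leq s<1$, let $Q_s=\{\ell\geq s\}$ and $v(s)=v_{Q_s}$. By (\ref{shift}), $Q_s$ is a translate of $Q(6-3s,18-18s)$. As $s$ goes from $0$ to $1/2$, the ratio of the two parameters increases from $1/3$ to $1/2$ and passes through $\vartheta$. So Theorem~\ref{quad} shows:
\begin{equation}\label{notpl}
\textnormal{$v$ is not piecewise linear on $(0,1/2)$.}
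\end{equation}

By property c), the function $v$ is nonincreasing and concave on $[0,1)$. Also $0\leq v(s)\leq\sqrt{2\vol(Q_0)}=\sqrt6$. Its slopes on $[0,2/3]$ are therefore at least $-3\sqrt6$, and
\begin{equation}\label{increasing}
\textnormal{$15s+v(s)$ is increasing on $[0,2/3]$.}
\end{equation}

Consider the rational polytope
\[
\Pi=\{(q,h)\in\R^2\times\R\mid 0\leq h\leq15\ell(q)\}.
\]
Its horizontal slices $Q_s$ are a triangle for $s=0$, quadrilaterals for $0<s<16/17$, and triangles for $16/17\leq s<1$. Thus $\Pi$ has five vertices: three at $s=0$, one at $s=16/17$, and one at $s=1$.

We call a convex body $P\subset\R^3\times\R^{n-3}$ a \emph{thickening} of $\Pi$ if it projects onto $\Pi$ and its fiber over each $(q,h)\in\Pi$ contains an axis-parallel cube of side
\[
2\min(h,\ 15\ell(q)-h).
\]
For $n=3$, we regard $\Pi$ as a thickening of itself.

\begin{lemma}\label{thick}
For every $n\geq4$, some rational simplex in $\R^n$ is a thickening of $\Pi$.
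\end{lemma}
\begin{proof}
Since $\Pi$ has five vertices, it is the projection of a rational $n$-dimensional simplex. Fix an interior point $\pi_0$ of $\Pi$. The fiber over $\pi_0$ contains a cube of some side $\delta>0$. Every point of $\Pi$ has the form $\eta\pi_0+(1-\eta)\pi_1$ with $0\leq\eta\leq1$ and $\pi_1\in\partial\Pi$, and by convexity the fiber over this point contains a cube of side $\eta\delta$. The function $\min(h,15\ell(q)-h)$ is Lipschitz and vanishes on $\partial\Pi$, so its value at this point is at most a constant times $\eta$. It now suffices to multiply the last $n-3$ coordinates by a large integer.
\end{proof}

\begin{lemma}\label{fiber}
Let $P$ be a thickening of $\Pi$. Let $r\in\N$ and $s=(r+2)/(15d)<1$, and let $q\in dQ_s\cap\Z^2$. A polynomial in $X_3,\dots,X_n$ of degree at most $r$ that vanishes at all lattice points of the fiber of $dP$ over $q$ is zero.
\end{lemma}
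\begin{proof}
For $h=1,\dots,r+1$, the slice $X_3=h$ of this fiber contains a cube of side $2\min(h,r+2-h)$. In increasing order, these sides are $2,2,4,4,\dots$. We can therefore list the heights as $h_1,\dots,h_{r+1}$ so that the slice at $h_k$ contains a lattice grid with $k$ points in each direction. The polynomial vanishes on the grid at $h_{r+1}$, so it is divisible by $X_3-h_{r+1}$. The quotient has degree at most $r-1$ and vanishes on the other grids. We conclude by induction.
\end{proof}

\begin{lemma}\label{profile}
Let $P$ be a thickening of $\Pi$ and let $0<s<1/2$. Then $v(s)$ is the largest number $m$ such that $S_P$ contains both $(m,0,15s,0,\dots,0)$ and $(0,m,15s,0,\dots,0)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{cap}
\{e\in\R_{\geq0}^n\mid e_3\geq15s,\ |e|\leq15s+v(s)\}\subseteq S_P.
\end{equation}
Fix $\varepsilon>0$ and let $d$ be large. Suppose that a polynomial $p$ vanishes on $dP\cap\Z^n$ and has leading monomial $X^e$, where $e_3\geq15sd$ and $|e|\leq(15s+v(s))d$. Let $r$ be the total degree of $p$ in $X_3,\dots,X_n$, and put $s'=(r+2)/(15d)$. Since $e_3\leq r\leq|e|$ and $15/2+\sqrt6<10$, we have $s\leq s'\leq2/3$.

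By Lemma~\ref{fiber}, $p(q,X_3,\dots,X_n)$ is zero for every $q\in dQ_{s'}\cap\Z^2$. Some monomial of degree $r$ in $X_3,\dots,X_n$ has a nonzero coefficient in $p$. This coefficient is a polynomial in $X_1,X_2$ of degree at most $|e|-r$, and it vanishes on $dQ_{s'}\cap\Z^2$. Lemma~\ref{uniform} and (\ref{increasing}) give
\[
|e|\geq r+(v(s')-\varepsilon)d\geq(15s+v(s)-\varepsilon)d-2.
\]
Thus every monomial of smaller degree with $e_3\geq15sd$ is standard. Letting $d\to\infty$ and then $\varepsilon\to0$ proves (\ref{cap}). In particular, $m=v(s)$ has the stated property.

Suppose that some $m>v(s)$ has it as well. Choose $0<s'<s$ with $v(s')<m$. By property d), a nonzero polynomial $g(X_1,X_2)$ of degree at most $v(s')d+1$ vanishes on $dQ_{s'}\cap\Z^2$. Let $k=\lceil15s'd\rceil$. Every point of $dP$ with third coordinate at least $k$ lies over $dQ_{s'}$, so
\[
g(X_1,X_2)\cdot X_3(X_3-1)\cdots(X_3-k+1)
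\]
vanishes on $dP\cap\Z^n$. Its leading exponent is $(e_1,e_2,k,0,\dots,0)$ with $e_1+e_2\leq v(s')d+1$. Because $S_P$ is a convex lower set, and because $v(s')<m$ and $s'<s$, this exponent lies in $(1-\varepsilon)dS_P$ for some fixed $\varepsilon>0$ and all large $d$. This contradicts property a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be $\Pi$ or the simplex from Lemma~\ref{thick}. If $S_P$ were a polytope, the pairs $(m,s)$ for which both points in Lemma~\ref{profile} lie in $S_P$ would form a polygon. Then $v$ would be piecewise linear on $(0,1/2)$, contrary to (\ref{notpl}). A suitable dilate of $P$ has integral vertices.
\end{proof}

\section{Lattice points in a tetrahedron}\label{tetra_section}

Let
\[
\Delta=\hull\{(0,0,0),\ (-70,28,0),\ (-22,44,0),\ (-57,54,195)\}.
\]
Its primitive inner facet normals satisfy
\[
273\,(10,25,-4)+165\,(-26,-13,-4)+520\,(3,-9,1)+1232\,(0,0,1)=0.
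\]
Their $3\times3$ minors are, up to sign, the four coefficients in this relation, so they generate $\Z^3$. The toric variety of $\Delta$ is therefore $\PP(165,273,520,1232)$. The facet with normal $(3,-9,1)$ has lattice distance $462$ from the opposite vertex, so $\Delta$ corresponds to the line bundle $\mathcal O(240240)$.

\begin{theorem}\label{tetra}
The body $S_\Delta$ is the convex hull of the five points
\[
(0,0,0),\quad(72-8\sqrt2,\,0,\,0),\quad(72-32\sqrt2,\,24\sqrt2,\,0),\quad(0,54,0),\quad\bigl(0,0,\tfrac{10010}{73}\bigr).
\]
\end{theorem}

To prepare for the proof, put $c=72-32\sqrt2$ and $L=10010/73$, and let
\[
\lambda_1=2i-j+168,\quad\lambda_2=2i+5j,\quad\lambda_3=-2i-j,\quad\lambda_4=-2i-7j+264.
\]
Then $\Delta$ is the set of $(i,j,h)$ with
\[
\max(0,\ 9j-3i-462)\leq h\leq\tfrac14\min(5\lambda_2,\ 13\lambda_3).
\]
It projects onto $Q=Q(168,264)$, and its vertical chord over a point of $Q$ has length
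\begin{equation}\label{chord}
\kappa=\tfrac14\min(11\lambda_1,\ 5\lambda_2,\ 13\lambda_3,\ 7\lambda_4)\geq\min(\lambda_1,\dots,\lambda_4).
\end{equation}

We use two families of quadrilaterals inside $Q$. The first is $K_\rho=\{\kappa\geq\rho\}$ for $0\leq\rho<L$. At the intersection of the diagonals of $Q$, all four terms in the first minimum equal $4L$. So $K_\rho$ is a translate of $(1-\rho/L)Q$. Since $54/L<3/4$, Theorem~\ref{quad}\,a) gives
\begin{equation}\label{vK}
v_{K_\rho}\geq54(1-\rho/L)\geq54-\tfrac34\rho.
\end{equation}
The second is $R_\gamma=\{\lambda_1,\dots,\lambda_4\geq\gamma\}$, a translate of $Q(168-3\gamma,264-3\gamma)$. As $\gamma$ goes from $0$ to $c$, the ratio of these parameters decreases from $7/11$ to $\vartheta$. Hence
\begin{equation}\label{vR}
v_{R_\gamma}\geq54-\tfrac34\gamma\qquad\textnormal{for }0\leq\gamma\leq c.
\end{equation}

\begin{lemma}\label{tetracap}
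For $0\leq\gamma\leq c$, we have
\[
\{e\in\R_{\geq0}^3\mid e_1\geq\gamma,\ |e|\leq54+\gamma/4\}\subseteq S_\Delta.
\]
\end{lemma}
\begin{proof}
Suppose that
\[
p=\sum_{r\geq0}p_r(X_1,X_2)X_3^r
\]
vanishes on $d\Delta\cap\Z^3$ and has leading monomial $X^e$ with $e_1\geq\gamma d$. As in the proof of (\ref{cap}), it suffices to show that $|e|\geq(54+\gamma/4-o(1))d$. We may assume that $|e|\leq61d$. Fix a small $\varepsilon>0$, let $d$ be large, and put $k=\lfloor\gamma d\rfloor$. Let $r$ be the largest index with
\[
p_r\neq0\qquad\textnormal{and}\qquad\deg_{X_1}(p_r)\geq k-r.
\]
Such an index exists, since $e_3$ is one.

First assume that $r>k$. Then $r$ is the degree of $p$ in $X_3$. Put $\rho=(r+1)/d$, so that $\gamma\leq\rho\leq62$. Over each lattice point of $dK_\rho$, there are at least $r+1$ lattice points of $d\Delta$. Hence $p_r$ vanishes on $dK_\rho\cap\Z^2$. Lemma~\ref{uniform} and (\ref{vK}) give
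\[
|e|\geq r+\deg(p_r)\geq(54+\rho/4-\varepsilon)d-1\geq(54+\gamma/4-\varepsilon)d-1.
\]

Now assume that $r\leq k$. For $0\leq l\leq k$, choose a set $I_l$ of $k-l+1$ consecutive integers of absolute value at most $(k-l+1)/2$. Let $(i,j)$ be a lattice point of $dR_{\gamma+\varepsilon}$. The coefficient of $i$ in each of $\lambda_1,\dots,\lambda_4$ is $\pm2$. So by (\ref{chord}), for $i'\in i+I_l$, the chord of $d\Delta$ over $(i',j)$ has length at least
\[
(\gamma+\varepsilon)d-(k-l+1)\geq l+1,
\]
and contains at least $l+1$ lattice points. Consequently:
\begin{equation}\label{step}
\begin{gathered}
\textnormal{If $p_{l'}(X_1,j)$ is the zero polynomial for all $l'>l$,}\\
\textnormal{then $p_l(X_1,j)$ vanishes on $i+I_l$.}
\end{gathered}
\end{equation}
By the choice of $r$, we have $p_l=0$ for $l>k$, and $\deg_{X_1}(p_l)<k-l$ for $r<l\leq k$. Descending induction with (\ref{step}) shows that $p_l(X_1,j)$ is zero for all $l>r$. One more application shows that $p_r(X_1,j)$ vanishes on $i+I_r$.

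It follows that a translate of the $(k-r)$-th finite difference of $p_r$ in the variable $X_1$ vanishes on $dR_{\gamma+\varepsilon}\cap\Z^2$. This difference is nonzero because $\deg_{X_1}(p_r)\geq k-r$, and its degree is at most $(|e|-r)-(k-r)=|e|-k$. By property d),
\[
|e|\geq(\gamma+v_{R_{\gamma+\varepsilon}}-\varepsilon)d-1.
\]
The claim follows from (\ref{vR}) as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tetra}]
Lemma~\ref{tetracap} with $\gamma=0$ and $\gamma=c$ shows that the first four points lie in $S_\Delta$. When $73$ divides $d$, the longest vertical chord of $d\Delta$ contains $Ld+1$ lattice points. Then $X_3^{Ld}$ is standard, so the fifth point lies in $S_\Delta$ as well.

The first four points span a quadrilateral of area
\[
\tfrac12(72-32\sqrt2)(54+24\sqrt2)+\tfrac12(24\sqrt2)^2=1752.
\]
The five points thus span a pyramid of volume $1752L/3=80080=\vol(\Delta)$. This pyramid is contained in the convex body $S_\Delta$ and has the same volume, so the two are equal.
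\end{proof}

\begin{corollary}\label{movable}
We have $u_\Delta=72-8\sqrt2$. Equivalently, the closed movable cone of the blowup of $\PP(165,273,520,1232)$ at a general point is spanned by
\[
\mathcal O(1)\qquad\textnormal{and}\qquad\mathcal O(1)-\frac{9-\sqrt2}{30030}\,F.
\]
\end{corollary}
\begin{proof}
Call the torus coordinates $x,y,z$, and let $0<t<72-8\sqrt2$. By Theorem~\ref{tetra} and property a), for each large multiple $d$ of $73$, there is a Laurent polynomial $f$ with exponents in $d\Delta$ and $\sm(f)=(\lceil td\rceil,0,0)$. Since $\sm(z-1)=(0,0,1)$, it is not divisible by $z-1$. A monomial multiple of $(z-1)^{Ld}$ also has exponents in $d\Delta$, and $L>t$. Hence $u_\Delta\geq t$.

Conversely, take two relatively prime Laurent polynomials with exponents in $d\Delta$ that vanish to order at least $td$ at $(1,1,1)$. One of them remains nonzero after setting $z=1$. The result has exponents in $dQ$ and vanishes to order at least $td$ at $(1,1)$. So the class $(168,264,t)$ is effective on the surface $Y$ of Section~\ref{quad_section}. On $Y$, we have
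\[
(168,264,t)=24\sqrt2\,\theta+cC+(72-8\sqrt2-t)F.
\]
Intersect with the nef class $\theta$. By (\ref{isotropic}) and $\theta\cdot F=1$, we get $t\leq72-8\sqrt2$.
\end{proof}

The last case of Gundlach's question on simplices is not decided by Theorems~\ref{main} and~\ref{tetra}.

\begin{question}
Is there a tetrahedron $P$ for which $S_P$ has infinitely many extreme points?
\end{question}

The proof of Theorem~\ref{main} rests on a countable sequence of faces of a nef cone, which suggests a stronger form of the problem.

\begin{question}
Is there a lattice simplex $P\subset\R^4$ for which $S_P$ has uncountably many extreme points?
\end{question}

\end{document}
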